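\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ques}{Question}[section]

\title{\large\bf CLASPS AND GAUSS SUMS ON ALMOST POSITIVE KNOTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Stoimenow's theorem that, for fixed genus or
unknotting number, there are only polynomially many almost positive knots
with $n$ crossings. For a suitable base point the Polyak--Viro formula for
the Casson invariant has no negative term, and in a suitable diagram every
reverse clasp meets one of its terms. This yields the explicit bound
$O(n^{12g+4})$. The same base point gives short proofs of Stoimenow's results
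on the Vassiliev invariants of degrees $2$ and $3$ and on Legendrian knots.
\end{abstract}

\section{Introduction}

A class of knots defined by special diagrams is difficult to count by
crossing number, since the special diagrams of a knot may all be much larger
than its minimal ones. We deal with this difficulty for the following class.

\begin{defi}
A knot diagram is \emph{positive} if it has no negative crossing, and
\emph{almost positive} if it has exactly one. A knot with a positive diagram
is \emph{positive}. A knot with an almost positive diagram, but no positive
one, is \emph{almost positive}.
\end{defi}

Write $c(K)$, $g(K)$, $g_s(K)$ and $u(K)$ for the crossing number, genus,
smooth slice genus and unknotting number of $K$. Our purpose is to reprove
the main theorem of Stoimenow's paper \cite[theorem 1.1]{S1}, with an
explicit exponent.

\begin{theorem}\label{main}
For every $g\ge0$, as $n\to\infty$,
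\[
\#\{\,K \text{ almost positive}\ :\ c(K)\le n,\ g_s(K)\le g\,\}
=O(n^{12g+4}).
\]
Since $g_s(K)\le g(K)$ and $g_s(K)\le u(K)$, the same bound holds for the
almost positive knots of genus $g$, and for those of unknotting number $g$.
\end{theorem}

The plan of the proof is Stoimenow's \cite{S2,S1}. A Bennequin inequality
bounds the genus of an almost positive diagram $D$ of $K$, the Casson
invariant $v_2$ is at most quadratic in $c(K)$, and one needs to bound the
size of $D$ in terms of $v_2$. The work lies in this last step. In \cite{S1},
which contains the only earlier proof known to us, it has four ingredients:
a lower bound from \cite{S3} for the number of linked pairs of crossings in
a bireduced diagram; the theorem on generating diagrams from \cite{S2}; the
limit of the ratio of that number to $v_2$ on positive diagrams of fixed
genus; and an estimate, using flypes and double connectivity of Gau\ss{}
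diagrams, for the loss in $v_2$ when one crossing is made negative.

We use none of these, and do not compare $D$ with a positive diagram.
Instead we read off directly from a smallest almost positive diagram that
\[
c(D)\le 4v_2(K)+6g(D)-3 .
\]
This replaces the constant $3/40$ that \cite[corollary 5.4]{S1} gives for
almost positive knots by $1/4$, and its finitely many exceptions by an
explicit term. The proof of theorem \ref{main} occupies
\S\S\ref{Sgauss}--\ref{Sgenus}. It quotes two general results, both also
used in \cite{S1}: the Polyak--Viro formula and the slice-Bennequin
inequality.

Two further ideas are borrowed. Starting at the overpass of the negative
crossing comes from Cromwell's skein trees \cite{Cr}, which Ito and
Stoimenow develop in \cite{IS}; the latter paper also has a splitting
criterion for links akin to lemma \ref{econ}(a). The number $6g(D)-3$ is
known from Stoimenow--Tchernov--Vdovina \cite{STV}, and we include the short
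count that gives it.

The remaining sections are not needed for theorem \ref{main}. In
\S\ref{Sclass} we recover the results of \cite{S1} on the sign and the
vanishing of $v_2$ and $v_3$, without the case analysis given there. In
\S\ref{Sleg} we recover its theorem on Legendrian knots.

\section{Gau\ss{} sums}\label{Sgauss}

Diagrams are oriented and lie on $S^2$. We write $w_a=\pm1$ for the writhe
of a crossing $a$, and $c(D)$, $s(D)$, $w(D)$ for the number of crossings,
the number of Seifert circles and the total writhe of $D$. The \emph{genus}
$g(D)$ is defined by $2g(D)=c(D)-s(D)+1$. The crossings cut $D$ into $2c(D)$
\emph{edges}, each of which belongs to one Seifert circle.

\begin{defi}
Travel once along $D$ from a base point, and write $O_a$ or $U_a$ on passing
over or under at a crossing $a$. The result is the \emph{Gau\ss{} word}.
Together with the writhes it determines the knot. A crossing $a$ is
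\emph{ascending} if $U_a$ precedes $O_a$. A pair $(a,b)$ is \emph{matching}
if its letters occur in the order
\[
\dots U_a\dots O_b\dots O_a\dots U_b\dots
\]
\end{defi}

\begin{defi}
The two passages through a crossing $a$ cut the knot into two arcs, the
\emph{halves} of $a$. The \emph{inner} half is the one without the base
point. Smoothing $a$ closes the halves up to the two components of a link.
\end{defi}

Let $v_2$ be the coefficient of $z^2$ in the Conway polynomial. The formula
of Polyak and Viro \cite[1.A and 1.C]{PV} states that, for any based diagram
of $K$,
\begin{equation}\label{PV}
v_2(K)=\sum_{(a,b)\text{ matching}}w_aw_b .
\end{equation}
On a diagram with $c(K)$ crossings it gives
\begin{equation}\label{upper}
v_2(K)\le c(K)^2/2 .
\end{equation}

\begin{lemma}\label{count}
Let $D$ be positive with any base point, or almost positive with the base
point just before the overpass of its negative crossing $p$. Then $v_2$ is
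the number of matching pairs.
\end{lemma}

\begin{proof}
In the second case the word begins with $O_p$, whereas a matching pair
begins with a letter $U$. So $p$ is in no matching pair, and in both cases
all terms of \eqref{PV} equal $1$.
\end{proof}

\section{An inequality involving the genus}\label{Sgenus}

\begin{defi}
Let $K$ be a non-trivial positive or almost positive knot. A diagram of $K$
is \emph{economical} if it has at most one negative crossing, and has the
fewest crossings among all such diagrams of $K$. By a \emph{clasp} we mean a
Seifert circle with exactly two edges.
\end{defi}

\begin{lemma}\label{econ}
Let $D$ be economical.
\begin{itemize}
\item[(a)] Each half of a crossing $a$ passes over the other half at some
crossing different from $a$.
\item[(b)] Every Seifert circle has at least two edges. Each edge of a clasp
joins an overpass to an underpass, and both crossings of a clasp are
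positive.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that one half never passes over the other. Then we can lift $D$
to space with this half below a horizontal plane and the other half above
it, the two transitions taking place next to $a$. The plane meets $K$ in two
points and shows that $K=A\# B$, where $A$ and $B$ are the components of the
smoothing at $a$. The connected sum of the diagrams of $A$ and $B$ has at
most one negative crossing, and has fewer crossings than $D$. This is a
contradiction.

(b) A Seifert circle with one edge would be a half without crossings,
contrary to (a). Given a clasp, the knot runs cyclically through
$a\,b\,X\,b\,a\,Y$, where $ab$ and $ba$ are the edges of the clasp, and $X$
and $Y$ are the remaining arcs. The two edges form a simple closed curve,
disjoint from the interiors of $X$ and $Y$. By (a) the arcs $X$ and $Y$ cross
each other, so they lie on the same side of this curve. The other side is
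therefore an empty bigon. No Reidemeister II move reduces $D$, so the bigon
is alternating. Hence $w_a=w_b$, and both are $+1$ because at most one
crossing is negative.
\end{proof}

\begin{theorem}\label{ineq}
If $D$ is an economical diagram of $K$ with $k$ clasps, then
\[
c(D)-k\le 6g(D)-3\qquad\text{and}\qquad k\le 4v_2(K).
\]
In particular, $c(D)\le 4v_2(K)+6g(D)-3$.
\end{theorem}

\begin{proof}
Put $c=c(D)$ and $s=s(D)$. Counting the edges of the Seifert circles gives
$2c\ge 2k+3(s-k)$. Thus $c-k\le 3(c-s)=6g(D)-3$.

Choose a base point as in lemma \ref{count} which is not on a clasp. If $D$
has a negative crossing, this holds automatically by lemma \ref{econ}(b). If
$D$ is positive, some edge is not on a clasp, as $c-s$ is odd. Each clasp
now appears in the word as
\[
\dots a\,b\ X\ b\,a\dots,
\]
where $X$ is the inner half of $b$. By lemma \ref{econ}(b), exactly one of
$a,b$ is ascending. Call it $r$, and call the other one $r'$. By lemma
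\ref{econ}(a), there is a crossing $d\ne a,b$ with $O_d$ in $X$ and $U_d$
outside $X$. According as $U_d$ comes after or before $X$, the word contains
\[
U_r\dots O_d\dots O_r\dots U_d
\qquad\text{or}\qquad
U_d\dots O_{r'}\dots O_d\dots U_{r'} .
\]
So every clasp has a crossing that belongs to a matching pair. By lemma
\ref{count} there are at most $2v_2(K)$ such crossings, and each touches at
most two Seifert circles. Hence $k\le4v_2(K)$.
\end{proof}

The slice-Bennequin inequality of Rudolph \cite{R1,R2} states that
\begin{equation}\label{SB}
w(D)-s(D)+1\le 2g_s(K)
\end{equation}
for every diagram $D$ of a knot $K$.

\begin{proof}[Proof of theorem \ref{main}]
Let $K$ be almost positive with $c(K)\le n$ and $g_s(K)\le g$. Take an
economical diagram $D$ of $K$, based as above, with $k$ clasps. Since
$w(D)=c(D)-2$, inequality \eqref{SB} gives $g(D)\le g+1$. By theorem
\ref{ineq} and \eqref{upper},
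\[
c(D)-k\le 6g+3\qquad\text{and}\qquad c(D)\le 2n^2+6g+3 .
\]
The clasps join the crossings into $c(D)-k$ maximal \emph{chains}
\[
\dots x_1x_2\cdots x_m\ \dots\ x_m\cdots x_2x_1\dots\qquad(m\ge1).
\]
By lemma \ref{econ}(b), the negative crossing is a chain by itself, and the
letters $O$ and $U$ alternate along $x_1\cdots x_m$.

Delete $x_2,\dots,x_m$ from every chain. What remains is a word, with
writhes, on at most $6g+3$ crossings. Up to renaming the crossings, there is
a finite number $C_g$ of such words. The word of $D$, and hence $K$, is
recovered from the shortened word and the lengths of its at most $6g+2$
positive chains. So the number of knots $K$ is at most
\[
C_g\,(2n^2+6g+3)^{6g+2}.\qedhere
\]
\end{proof}

\begin{rem}
At the price of a larger exponent, \eqref{SB} can be replaced by a signature
estimate, so that no gauge theory is involved. Switching the negative
crossing of $D$ gives a positive knot of genus $g(D)$ \cite{Cr}, whose
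signature is at least $g(D)/12$ in absolute value \cite[theorem 2]{BDL}.
Hence $g(D)\le12|\sigma(K)|+24$, and $|\sigma(K)|\le 2g_s(K)$. This also
shows polynomial growth for almost positive knots of given signature.
\end{rem}

\section{Vassiliev invariants and the classification}\label{Sclass}

As in \cite{S1}, let $v_3=-\frac13V''(1)-\frac19V'''(1)$, where $V$ is the
Jones polynomial. Let $a$ be a positive crossing of $D$, and let $D_-$ be
obtained by switching it. Let $A$ and $B$ be the diagrams of the two
components of the smoothing at $a$, and $\ell$ their linking number. Then
\begin{align}
v_2(D)-v_2(D_-)&=\ell,\label{sk2}\\
v_3(D)-v_3(D_-)&=2\bigl(v_2(D)+v_2(D_-)+\ell^2\bigr)
-4\bigl(v_2(A)+v_2(B)\bigr);\label{sk3}
\end{align}
see \cite[\S2]{IW}, where $w_3=-v_3/8$. We apply these relations along
Cromwell's skein tree (compare \cite{Cr,IS}).

\begin{defi}
A based diagram is \emph{admissible} if the overpasses of its negative
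crossings precede all letters of its ascending crossings.
\end{defi}

The diagrams of lemma \ref{count} are admissible. In any admissible diagram
both crossings of a matching pair are positive, so $v_2$ is again the number
of matching pairs. A diagram without ascending crossings is unknotted.

\begin{lemma}\label{tree}
Let $a$ be the first ascending crossing of an admissible diagram $D$. Then
$a$ is positive, and $D_-$, $A$, $B$ are admissible with fewer ascending
crossings than $D$. Moreover $\ell\ge0$ and $v_2(D_-)\ge v_2(A)+v_2(B)$.
\end{lemma}

\begin{proof}
Write the word as $W\,U_a\,X\,O_a\,Y$. The overpasses of all negative
crossings lie in $W$. The word of $D_-$ is $W\,O_a\,X\,U_a\,Y$. The words of
$A$ and $B$ are $X$ and $WY$, with the crossings between $A$ and $B$ deleted.
This gives the first assertions. Next, $\ell$ is the sum of the writhes of
the crossings where $A$ passes over $B$. Their overpasses lie in $X$, so
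they are positive. Finally, the matching pairs of $A$ and of $B$ are
distinct matching pairs of $D_-$.
\end{proof}

\begin{theorem}\label{v3}
On positive and almost positive diagrams, $v_3\ge4v_2\ge0$.
\end{theorem}

\begin{proof}
Put $f=v_3-4v_2$. In the situation of lemma \ref{tree}, relations
\eqref{sk2} and \eqref{sk3} give
\[
f(D)-f(D_-)=4\bigl(v_2(D_-)-v_2(A)-v_2(B)\bigr)+2\ell(\ell-1)\ge0 .
\]
By induction on the number of ascending crossings, $f\ge0$ on all admissible
diagrams.
\end{proof}

A crossing $b\ne a$ is \emph{linked} with $a$ if the two halves of $a$ meet
at $b$. The number of such $b$ is even, and their writhes add up to twice
the linking number of the smoothing at $a$. A diagram is \emph{reduced} if
every crossing is linked with some other one. An \emph{unknotted twist knot
diagram} is an alternating diagram with Conway notation $(m,2)$, $m\ge1$, in
which one of the last two crossings has been switched.

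\begin{theorem}\label{class}
A reduced almost positive diagram $D$ with $v_2=0$ or $v_3=0$ is an
unknotted twist knot diagram.
\end{theorem}

\begin{proof}
By theorem \ref{v3} we may assume $v_2=0$.

First consider any admissible diagram with $v_2=0$, and let $U_a$ be the
first underpass in its word. We claim that one half of $a$ never passes over
the other. If $O_a$ precedes $U_a$, the inner half has no underpass at all.
Otherwise, a crossing $b$ at which the inner half passes over the other half
would give a matching pair $(a,b)$. This proves the claim, and so the
writhes of the crossings linked with $a$ add up to $0$. In a positive
diagram any crossing can be made to play the role of $a$ by moving the base
point. Thus a positive diagram with $v_2=0$ has no linked crossings.

Now base $D$ just before $O_p$, where $p$ is the negative crossing. As $D$
is reduced, $a$ must be linked with exactly two crossings, namely $p$ and a
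positive crossing $q$. As in lemma \ref{econ}(a), the knot is $A\#B$. The
diagrams $A$ and $B$ are positive and $v_2$ is additive, so
$v_2(A)=v_2(B)=0$. Hence no two crossings other than $p,q$ are linked with
each other. Each of them is linked with a non-zero even number of crossings,
and so with both $p$ and $q$. Up to exchanging $p$ and $q$, the cyclic order
of the passages is therefore
\[
x_1\cdots x_m\,p\,q\,x_m\cdots x_1\,q\,p\quad(m\text{ even})
\qquad\text{or}\qquad
x_1\cdots x_m\,p\,q\,x_m\cdots x_1\,p\,q\quad(m\text{ odd}).
\]
This is the order for the curve with Conway notation $(m,2)$, and a prime
curve on $S^2$ is determined by this order up to homeomorphism \cite{DT}.
The $x_i$ have equal writhes and $p,q$ have opposite writhes, so switching
one of $p,q$ makes $D$ alternating.
\end{proof}

A prime diagram with more than one crossing is reduced, so these two
theorems contain theorems 2.1, 3.1 and 4.1 of \cite{S1}. In particular,
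$v_3\ge4v_2>0$ on almost positive knots. As $v_3$ changes sign under
mirroring, such knots are chiral, which Przytycki and Taniyama \cite{PT}
showed by means of the signature.

\section{Legendrian knots}\label{Sleg}

\begin{theorem}[{\cite[theorem 1.2]{S1}}]
Let $K_1,K_2,\dots$ be distinct knots, each positive or almost positive. If
$\mathcal K_i$ is a Legendrian representative of the mirror image of $K_i$
in standard contact $\mathbb R^3$, then its Thurston--Bennequin and rotation
numbers satisfy $tb(\mathcal K_i)+|\mu(\mathcal K_i)|\to-\infty$. For
transverse representatives, the self-linking number tends to $-\infty$.
\end{theorem}

\begin{proof}
Let $P$ be the skein polynomial, with $v^{-1}P_+-vP_-=zP_0$. Let $\Gamma(t)$
be its coefficient of $z^0$, where $t=v^2$. Both quantities in the theorem
are at most $-\max\deg_vP_{K_i}-1$ \cite{FT}. So it suffices to show that,
for each $d$, only finitely many positive or almost positive knots have
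$\deg\Gamma\le d$.

In the notation of \S\ref{Sclass}, the formula of Lickorish and Millett
\cite{LM} for the lowest term of $P$ gives
\[
\Gamma_D=t\,\Gamma_{D_-}+(1-t)\,t^{\ell}\,\Gamma_A\Gamma_B .
\]
Differentiating and using \eqref{sk2}, we find $\Gamma(1)=1$, $\Gamma'(1)=0$
and $\Gamma''(1)=-2v_2$. By lemma \ref{tree} and induction, $\Gamma$ is, on
admissible diagrams, an integer polynomial mapping $[0,1]$ into $[0,1]$.
(For positive knots compare Cromwell and Morton \cite{CM}.) By
interpolation there are finitely many such polynomials of degree at most
$d$. So $v_2$ is bounded.

For an economical diagram $D$, Morton's inequality
$w(D)-s(D)+1\le\min\deg_vP$ \cite{Mo} gives $g(D)\le d+1$. Theorem
\ref{ineq} now bounds $c(D)$.
\end{proof}

\section{A question}

Positive knots satisfy $c(K)\le4v_2(K)$ \cite[\S6]{S3}. Theorem \ref{ineq}
has the same coefficient, but also a genus term, which accounts for the
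crossings that the clasps do not control.

\begin{ques}
Does $c(K)\le4v_2(K)$ hold for every almost positive knot?
\end{ques}

\begin{thebibliography}{BDL}\small
\bibitem[BDL]{BDL} S.~Baader, P.~Dehornoy and L.~Liechti, \emph{Signature and
concordance of positive knots}, Bull. London Math. Soc. 50 (2018);
arXiv:1503.01946.
\bibitem[Cr]{Cr} P.~R.~Cromwell, \emph{Homogeneous links}, J. London Math.
Soc. (2) 39 (1989).
\bibitem[CM]{CM} P.~R.~Cromwell and H.~R.~Morton, \emph{Positivity of knot
polynomials on positive links}, J. Knot Theory Ramifications 1 (1992).
\bibitem[DT]{DT} C.~H.~Dowker and M.~B.~Thistlethwaite, \emph{Classification
of knot projections}, Topology Appl. 16 (1983).
\bibitem[FT]{FT} D.~Fuchs and S.~Tabachnikov, \emph{Invariants of Legendrian
and transverse knots in the standard contact space}, Topology 36 (1997).
\bibitem[IW]{IW} K.~Ichihara and Z.~Wu, \emph{A note on Jones polynomial and
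cosmetic surgery}, Comm. Anal. Geom. 27 (2019); arXiv:1606.03372.
\bibitem[IS]{IS} T.~Ito and A.~Stoimenow, \emph{Invariants of weakly
successively almost positive links}, arXiv:2208.10728.
\bibitem[LM]{LM} W.~B.~R.~Lickorish and K.~C.~Millett, \emph{A polynomial
invariant of oriented links}, Topology 26 (1987).
\bibitem[Mo]{Mo} H.~R.~Morton, \emph{Seifert circles and knot polynomials},
Math. Proc. Cambridge Philos. Soc. 99 (1986).
\bibitem[PV]{PV} M.~Polyak and O.~Viro, \emph{On the Casson knot invariant},
J. Knot Theory Ramifications 10 (2001); arXiv:math/9903158.
\bibitem[PT]{PT} J.~H.~Przytycki and K.~Taniyama, \emph{Almost positive links
have negative signature}, J. Knot Theory Ramifications 19 (2010).
\bibitem[R1]{R1} L.~Rudolph, \emph{Quasipositivity as an obstruction to
sliceness}, Bull. Amer. Math. Soc. 29 (1993).
\bibitem[R2]{R2} L.~Rudolph, \emph{Positive links are strongly
quasipositive}, Geom. Topol. Monogr. 2 (1999).
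\bibitem[S1]{S1} A.~Stoimenow, \emph{Gauss sums on almost positive knots},
arXiv:math/9803073 (whose numbering we use); published as \emph{Gau\ss{}
diagram sums on almost positive knots}, Compositio Math. 140 (2004).
\bibitem[S2]{S2} A.~Stoimenow, \emph{Knots of genus one or on the number of
alternating knots of given genus}, Proc. Amer. Math. Soc. 129 (2001).
\bibitem[S3]{S3} A.~Stoimenow, \emph{Positive knots, closed braids and the
Jones polynomial}, arXiv:math/9805078.
\bibitem[STV]{STV} A.~Stoimenow, V.~Tchernov and A.~Vdovina, \emph{The
canonical genus of a classical and virtual knot}, Geom. Dedicata 95 (2002).
\end{thebibliography}

\end{document}
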